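\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\MAJ{\mathrm{MAJ}}
\def\BAST{\mathrm{BAST}}
\def\STAT{\mathrm{STAT}}
\def\Des{\mathrm{Des}}
\def\BDes{\mathrm{BDes}}
\def\des{\mathrm{des}}
\def\Db{\mathrm{Db}}
\def\Id{\mathrm{Id}}
\def\Lrmin{\mathrm{Lrmin}}
\def\Lrmax{\mathrm{Lrmax}}
\def\Anc{\mathrm{Anc}}
\def\Asc{\mathrm{Asc}}
\def\Cov{\mathrm{Cov}}
\def\MIL{\mathrm{MIL}}
\def\bMAJ{\mathrm{bMAJ}}
\def\bmajMIL{\mathrm{bmajMIL}}
\def\bmajBAST{\mathrm{bmajBAST}}
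\def\bndes{\mathrm{bndes}}
\def\T{\mathrm{T}}
\def\C{\mathrm{C}}
\def\SS{\mathcal{S}}
\def\LE{\mathcal{L}}
\def\URG{\mathcal{URG}}
\def\OP{\mathcal{OP}}
\newcommand{\ul}{\underline}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}

\title[MAJ and BAST on binary search tree classes]{From $q$-Stirling numbers to binary search trees: the finest monotone refinement of the equidistribution of MAJ and BAST}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Fu proved that the Mahonian statistic $\BAST$ is distributed as the major index on permutations avoiding the vincular pattern $1\ul{32}$, even when the descent bottoms and the inverse descents are fixed. We extend their theorem to all permutations and from numbers to sets. The statistic $\BAST$ is the sum of a set, and we show bijectively that this set is distributed as the descent set on the permutations with any given binary search tree. The tree is optimal: a statistic that is monotone for the weak order refines the equidistribution if and only if it is a function of the tree. We also find all classical patterns, and all vincular patterns of length three, on whose avoiders the two statistics are equidistributed, and we refine the known results on ordered set and multiset partitions.
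\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The $q$-Stirling numbers of the second kind go back to Carlitz and Gould. They satisfy
\[
S_q(n,k)=q^{k-1}S_q(n-1,k-1)+[k]_qS_q(n-1,k),\qquad [k]_q=1+q+\cdots+q^{k-1},
\]
and they are the generating functions of several statistics on set partitions; see Wachs and White \cite{WW}. Under Claesson's correspondence \cite{Cl}, one of these statistics becomes the major index $\MAJ$ on the permutations in $\SS_n(1\ul{32})$ with $k-1$ descents. Chen and Fu \cite{CF} showed that $\MAJ$ can be replaced here by $\BAST$, the reverse complement of the statistic $\STAT$ of Babson and Steingr\'{\i}msson \cite{BS}. Their main result reads as follows in the language of permutations. All notation is defined in Section~\ref{sec:pre}, and $\sim$ stands for equality of joint distributions.

\begin{theorem}[{\cite[Corollaries 1.6 and 1.7]{CF}}]\label{thm:CF}
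On $\SS_n(1\ul{32})$ we have
\begin{align}
(\Db,\Id,\MAJ)&\sim(\Db,\Id,\BAST),\label{eq:CF1}\\
(\Db,\Id,2\ul{13})&\sim(\Db,\Id,2\ul{31}).\label{eq:CF2}
\end{align}
\end{theorem}

On the whole of $\SS_n$, Foata and Zeilberger \cite{FZ} proved that $(\des,\MAJ)\sim(\des,\STAT)$. This was refined by Burstein \cite{Bur}, Kitaev and Vajnovszki \cite{KV}, and Fu, Hua and Vajnovszki \cite{FHV}; see Liu \cite{Liu} for recent related work. The strongest statement about $\BAST$ on $\SS_n$ that we know of comes from combining \cite[Theorem 1.3]{FHV} with \cite[Theorem 6.1]{CF}:
\begin{equation}\label{eq:known}
(p_1,\Id,\des,\MAJ)\sim(p_1,\Id,\des,\BAST),
\end{equation}
where $p_1$ is the first letter. Neither of \eqref{eq:CF1} and \eqref{eq:known} contains the other, and \eqref{eq:CF1} is false on $\SS_5$ (Remark~\ref{rmk:Db}).

We show that both are consequences of one stronger theorem. Let $\T(p)$ be the binary search tree of $p=p_1\cdots p_n$. Put $p_0=0$, and let $\BDes(p)$ be the descent set of the permutation whose $i$-th letter is $p_{i-1}-p_n$ modulo $n+1$. This set has $\des(p)$ elements and their sum is $\BAST(p)$ (Lemma~\ref{lem:BDes}).

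\begin{theorem}\label{thm:main}
For every $n\ge1$ there is an explicit bijection $\Phi:\SS_n\to\SS_n$ such that
\[
\T(\Phi(p))=\T(p)\quad\text{and}\quad \Des(\Phi(p))=\BDes(p).
\]
In particular $(\T,\des,\MAJ)\sim(\T,\des,\BAST)$ on $\SS_n$.
\end{theorem}

The tree determines $p_1$, $\Id$, and the sets $\Lrmin$ and $\Lrmax$ of left-to-right minima and maxima. So Theorem~\ref{thm:main} implies \eqref{eq:known}. A permutation avoids $1\ul{32}$ exactly when $|\Lrmin|=\des+1$, and then $\Db=\Lrmin$. So \eqref{eq:CF1} is the extreme case of the next corollary.

\begin{corollary}\label{cor:main}
On $\SS_n$ we have
\[(\Lrmin,\Lrmax,\Id,\des,\MAJ)\sim(\Lrmin,\Lrmax,\Id,\des,\BAST).\]
\end{corollary}

The second half \eqref{eq:CF2} of Theorem~\ref{thm:CF} holds on $\SS_n$ as it stands, and it too can be refined by the tree. Below, $\tau_b(p)$ counts the occurrences of the pattern $\tau$ in which the letter $b$ acts as the $2$.

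\begin{theorem}\label{thm:vector}
For every $n\ge1$ there is an explicit bijection $\Psi:\SS_n\to\SS_n$ that preserves $\T$, $\Db$ and all the numbers $(\ul{31}2)_b$ and $(\ul{13}2)_b$, and satisfies
\[
(2\ul{13})_b(\Psi(p))=(2\ul{31})_b(p)\quad\text{for all } b\in[n].
\]
\end{theorem}

The proof uses two versions of the Fran\c{c}on--Viennot encoding \cite{FV}. Nunge \cite[Section 6]{Nu} has already built a tree-preserving bijection from two such versions, and Theorem~\ref{thm:vector} should be regarded as a variant of his result. We prove it in full because we need this particular list of statistics.

It is natural to ask whether anything finer than the tree can be preserved. The statistics $p_1$, $\Id$, $\Lrmin$ and $\T$ are all monotone for the weak order, and among monotone statistics we have a complete answer.

\begin{theorem}\label{thm:optimal}
Let $f$ be an order-preserving map from the weak order on $\SS_n$ to any poset. The following are equivalent.
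\begin{enumerate}
\item[(a)] $f(p)$ depends only on $\T(p)$.
\item[(b)] $(f,\Des)\sim(f,\BDes)$.
\item[(c)] $(f,\MAJ)\sim(f,\BAST)$.
\item[(d)] $(f,2\ul{31})\sim(f,2\ul{13})$.
\item[(e)] $\MAJ$ and $\BAST$ have the same sum over each fibre of $f$.
\end{enumerate}
\end{theorem}

For instance, the fibres of $\T$ form the finest lattice congruence of the weak order on whose classes $\MAJ$ and $\BAST$ are equidistributed.

In their final section, Chen and Fu propose looking for similar results on other avoidance classes. For $\MAJ$ and $\BAST$ we settle this for a single classical pattern, and for a single vincular pattern of length three. (Shorter patterns are trivial.)

\begin{theorem}\label{thm:patterns}
Let $\tau$ be a classical pattern of length at least $3$, or a vincular pattern of length $3$. Then $\MAJ\sim\BAST$ on $\SS_n(\tau)$ for all $n$ if and only if
\[
\tau\in\{132,\ \ul{13}2,\ 1\ul{32},\ 312,\ \ul{31}2,\ 3\ul{12}\}.
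\]
For these six patterns, $(\T,\Des)\sim(\T,\BDes)$ on $\SS_n(\tau)$.
\end{theorem}

That $\MAJ\sim\BAST$ on $\SS_n(132)$ and on $\SS_n(312)$ is equivalent to a conjecture of Amini \cite{Am}, proved by Chen \cite{Ch}.

Our last result concerns the set $\URG(n,k)$ of words that encode ordered set partitions. Write $\C(w)$ for the Cartesian tree of a word $w$.

\begin{theorem}\label{thm:URG}
For $n\ge k\ge1$ we have $(\C,\bndes,\bmajMIL)\sim(\C,\bndes,\bmajBAST)$ on $\URG(n,k)$. The same holds on the restricted growth functions in $\URG(n,k)$, and on the ordered multiset partitions with $k$ blocks and any given weight.
\end{theorem}

This contains Theorems 1.3, 7.2 and 7.3 of \cite{CF}.

Section~\ref{sec:pre} collects definitions and basic facts. The bijections $\Phi$ and $\Psi$ are constructed in Sections~\ref{sec:Phi} and~\ref{sec:Psi}. Theorems~\ref{thm:optimal}, \ref{thm:patterns} and~\ref{thm:URG} are proved in Sections~\ref{sec:optimal}, \ref{sec:patterns} and~\ref{sec:OP}, respectively. The last section says what remains open.

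\section{Preliminaries}\label{sec:pre}

Let $[n]=\{1,\dots,n\}$, and let $\chi(S)$ be $1$ if the statement $S$ holds and $0$ otherwise. For $p\in\SS_n$ put
\begin{gather*}
\Des(p)=\{i:p_i>p_{i+1}\},\qquad \des(p)=|\Des(p)|,\qquad \MAJ(p)=\sum_{i\in\Des(p)}i,\\
\Db(p)=\{p_1\}\cup\{p_{i+1}:i\in\Des(p)\},\qquad \Id(p)=\{i: i+1\text{ precedes }i\text{ in }p\}.
\end{gather*}
The set $\Lrmin(p)$ consists of the letters that precede all smaller letters, and $\Lrmax(p)$ of those that precede all larger letters.

An occurrence of a vincular pattern $\tau$ is a subsequence order-isomorphic to $\tau$ in which the letters underlined together are adjacent. A pattern with no underlining is \emph{classical}. We write $\tau(p)$ for the number of occurrences and $\SS_n(\tau)$ for the set of $p\in\SS_n$ that have none. Then
\[
\MAJ=\ul{21}+1\ul{32}+3\ul{21}+2\ul{31},\qquad \BAST=\ul{21}+1\ul{32}+3\ul{21}+2\ul{13}.
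\]
For $i<n$, the number of downward steps of $p_{i+1},\dots,p_n$ across the level $p_i$ exceeds the number of upward steps across it by $\chi(p_{i+1}>p_i)-\chi(p_n>p_i)$. Summing over $i$ gives the known identity (see \cite[Section 2]{CF})
\begin{equation}\label{eq:diff}
\MAJ(p)-\BAST(p)=2\ul{31}(p)-2\ul{13}(p)=n-p_n-\des(p).
\end{equation}

We always have $\Lrmin(p)\subseteq\Db(p)$. The permutation $p$ contains $1\ul{32}$ if and only if some descent bottom is preceded by a smaller letter. Hence
\begin{equation}\label{eq:avoid}
p\in\SS_n(1\ul{32})\iff \Db(p)=\Lrmin(p)\iff \des(p)+1=|\Lrmin(p)|.
\end{equation}

\begin{Def}
Let $p\in\SS_n$, $p_0=0$ and $\ell=p_n$. For $x\in\{0,\dots,n\}\setminus\{\ell\}$, let $\res{x}\in[n]$ be the residue of $x-\ell$ modulo $n+1$. Define
\[
\rho(p)=\res{p_0}\res{p_1}\cdots\res{p_{n-1}},\qquad \BDes(p)=\Des(\rho(p)).
\]
\end{Def}

Thus $\rho(p)$ is the standardization of $p_0\cdots p_{n-1}$ for the order
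\begin{equation}\label{eq:order}
\ell+1<\cdots<n<0<1<\cdots<\ell-1.
\end{equation}
The map $\rho$ is a toric shift in the sense of \cite{EEKSW}. It is a bijection of $\SS_n$, because the first letter $n+1-\ell$ of $\rho(p)$ determines $\ell$. It commutes with the complement $p_i\mapsto n+1-p_i$. It does not preserve $\T$ or $\Id$.

\begin{lemma}\label{lem:BDes}
The set $\BDes(p)$ has $\des(p)$ elements, and their sum is $\BAST(p)$.
\end{lemma}

\begin{proof}
Put $t_i=\chi(p_i\le\ell)$, so that $t_0=t_n=1$. For $1\le i\le n$ we have
\[
\chi(i\in\BDes(p))=\chi(p_{i-1}>p_i)+t_{i-1}-t_i .
\]
For $i<n$ this follows from \eqref{eq:order}, and for $i=n$ both sides vanish. Summing over $i$ gives $|\BDes(p)|=\des(p)$. Summing with weight $i$ gives
\[
\MAJ(p)+\des(p)+(t_0+\cdots+t_{n-1})-n=\MAJ(p)+\des(p)+\ell-n,
\]
which is $\BAST(p)$ by \eqref{eq:diff}.
\end{proof}

The \emph{binary search tree} $\T(p)$ of a word with distinct letters has root $p_1$. Its left and right subtrees are the trees of the subwords formed by the letters smaller and larger than $p_1$. The fibres of $\T$ are, up to reversal, the sylvester classes of \cite{HNT}; see also \cite{BW}. For a rooted tree $U$ on the vertex set $[n]$, let $\LE(U)$ be the set of its \emph{linear extensions}, the permutations in which every vertex precedes its children. The following standard facts are immediate by induction.
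\begin{enumerate}
\item[(T1)] In a binary search tree $T$ on $[n]$, the vertices of the subtree rooted at any vertex form an interval. Moreover, $\T(p)=T$ if and only if $p\in\LE(T)$.
\item[(T2)] A letter $a$ is an ancestor of $c\ne a$ in $\T(p)$ if and only if $a$ precedes all other letters of the interval with endpoints $a$ and $c$.
\end{enumerate}
By (T2), $\T(p)$ determines $\Id(p)$, $\Lrmin(p)$ and $\Lrmax(p)$. It also determines
\[
\Anc(p)=\{(a,c):a<c,\ a\text{ precedes all of }a+1,\dots,c\}.
\]
Conversely, $\Anc(p)$ determines $\T(p)$. Indeed, the first letter of $p$ in an interval $[x,y]$ is the least $a\in[x,y]$ such that $a=y$ or $(a,y)\in\Anc(p)$.

\section{A bijective proof of Theorem~\ref{thm:main}}\label{sec:Phi}

The bijection has two stages. The first slides letters along a path of the tree, as in Sch\"utzenberger's promotion \cite{Sch}. The second changes the labels of a tree while keeping descent sets, and we describe it first.

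Let $U$ be a rooted tree on $[n]$. Call a bijection $\omega:[n]\to[n]$ \emph{faithful} to $U$ if, for every edge $\{x,y\}$ of $U$, we have $\omega(x)<\omega(y)$ exactly when $x<y$. For a word $u$, write $\omega(u)=\omega(u_1)\cdots\omega(u_n)$. The next lemma is a bijective form of a basic fact on $(P,\omega)$-partitions \cite{St}. The exchange step is the one used by Baker-Jarvis and Sagan \cite{BJS} for shuffles.

\begin{lemma}\label{lem:relabel}
If $\omega$ is faithful to $U$, there is an explicit bijection $R_\omega:\LE(U)\to\LE(U)$ with $\Des(R_\omega(u))=\Des(\omega(u))$.
\end{lemma}

\begin{proof}
Repeat the following step until $\omega$ is the identity. Take the least $j$ such that $x=\omega^{-1}(j)$ is larger than $y=\omega^{-1}(j+1)$. Exchange the values $\omega(x)$ and $\omega(y)$. If $x$ and $y$ are adjacent in $u$, exchange them in $u$ as well.

Each step removes one inversion of $\omega$, so the process ends. Since $\omega$ is faithful, $\{x,y\}$ is not an edge of $U$. The step changes the relative order of no other pair of labels, so $\omega$ stays faithful. If $x$ and $y$ are adjacent in $u$, then neither is an ancestor of the other, as they would otherwise form an edge. Hence the step maps $\LE(U)$ to itself, and it is an involution of this set.

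If $x$ and $y$ are adjacent in $u$, the step leaves the word $\omega(u)$ unchanged. If not, it exchanges the nonadjacent letters $j$ and $j+1$ of $\omega(u)$. In both cases $\Des(\omega(u))$ is unchanged. The sequence of pairs $(x,y)$ depends only on the initial $\omega$, so the composite $R_\omega$ of the steps is a bijection with the required property.
\end{proof}

Now fix a binary search tree $T$ on $[n]$ and a leaf $\ell$ of $T$. Let $v_0,v_1,\dots,v_r=\ell$ be the path from the root to $\ell$, and put $v_{-1}=0$. For $0\le i<r$, let $c_i$ be the child of $v_i$ other than $v_{i+1}$, if there is one. Let $T^\ell$ be the rooted tree obtained from $T$ by making each $c_i$ a child of $v_{i+1}$ instead of $v_i$. Finally, let $\LE_\ell(T)$ be the set of $p\in\LE(T)$ with $p_n=\ell$.

\begin{lemma}\label{lem:decomp}
With both unions taken over the leaves of $T$,
\[
\bigsqcup_\ell\LE_\ell(T)=\LE(T)=\bigsqcup_\ell\LE(T^\ell).
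\]
\end{lemma}

\begin{proof}
The last letter of a linear extension is a leaf, which gives the first equality. The set $\LE(T^\ell)$ consists of the $u\in\LE(T)$ in which $v_{i+1}$ precedes $c_i$ whenever $c_i$ exists. Given $u\in\LE(T)$, walk down from the root, always moving to the child that comes first in $u$. Then $u\in\LE(T^\ell)$ if and only if this walk ends at $\ell$.
\end{proof}

For $p\in\LE_\ell(T)$, let $\sigma_\ell(p)$ be the word obtained from $0\,p_1\cdots p_{n-1}$ by replacing $v_{i-1}$ with $v_i$, simultaneously for $0\le i\le r$. Define a bijection $\omega_\ell:[n]\to[n]$ by
\[
\omega_\ell(v_i)=\res{v_{i-1}}\quad(0\le i\le r),\qquad \omega_\ell(x)=\res{x}\quad\text{for all other }x.
\]
By construction,
\begin{equation}\label{eq:slide}
\omega_\ell(\sigma_\ell(p))=\rho(p).
\end{equation}

\begin{lemma}\label{lem:slide}
The map $\sigma_\ell$ is a bijection from $\LE_\ell(T)$ to $\LE(T^\ell)$, and $\omega_\ell$ is faithful to $T^\ell$.
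\end{lemma}

\begin{proof}
Delete $\ell$ from $T$ and add a new root $0$ above $v_0$. The words $0\,p_1\cdots p_{n-1}$ with $p\in\LE_\ell(T)$ are exactly the linear extensions of the resulting tree. The substitution $v_{i-1}\mapsto v_i$ is an isomorphism from this tree onto $T^\ell$. This proves the first claim. For the second we consider two kinds of edges of $T^\ell$.

\emph{Edges off the path.} The vertex $v_i$ and the subtree of $T$ rooted at $c_i$ together form an interval that does not contain $\ell$. The map $x\mapsto\res{x}$ is increasing on this interval, which settles the edges inside the subtree. It also gives
\[
\omega_\ell(v_{i+1})<\omega_\ell(c_i)\iff\res{v_i}<\res{c_i}\iff v_i<c_i\iff v_{i+1}<c_i,
\]
where the last step holds because $v_{i+1}$ and $c_i$ lie on opposite sides of $v_i$.

\emph{Edges $\{v_i,v_{i+1}\}$ of the path.} The labels of their ends are $\res{v_{i-1}}$ and $\res{v_i}$. The subtree of $T$ rooted at $v_i$ is an interval that contains $v_i$ and $\ell$ but not $v_{i-1}$. So $v_{i-1}$ does not lie between $v_i$ and $\ell$. If $v_i<v_{i+1}$, then $v_i<\ell$, and $\res{x}>\res{v_i}$ holds only for $v_i<x<\ell$. Hence $\res{v_{i-1}}<\res{v_i}$. If $v_i>v_{i+1}$, then $v_i>\ell$, and $\res{x}<\res{v_i}$ holds only for $\ell<x<v_i$. Hence $\res{v_{i-1}}>\res{v_i}$.
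\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $p$, let $T=\T(p)$ and $\ell=p_n$, and define
\[
\Phi(p)=R_{\omega_\ell}(\sigma_\ell(p)),
\]
where Lemma~\ref{lem:relabel} is applied to $U=T^\ell$. By Lemmas~\ref{lem:relabel} and~\ref{lem:slide}, $\Phi$ maps $\LE_\ell(T)$ bijectively onto $\LE(T^\ell)$. By Lemma~\ref{lem:decomp} it permutes $\LE(T)$, which is the fibre of $\T$ over $T$. By \eqref{eq:slide}, $\Des(\Phi(p))=\Des(\rho(p))=\BDes(p)$. The last assertion follows from Lemma~\ref{lem:BDes}.
\end{proof}

\begin{example}
Let $p=35142$. Then $\ell=2$, the path is $3,1,2$, and $\rho(p)=41352$. Sliding gives $\sigma_2(p)=31524$. The relabelling visits the pairs $(5,3)$, $(4,3)$, $(5,2)$, $(4,2)$, $(3,2)$, and only the third is adjacent when its turn comes. So $\Phi(p)=31254$. Table~\ref{tab} shows all the permutations with this tree.
\end{example}

\begin{table}[htbp]
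\centering
\caption{The bijection $\Phi$ on one fibre of $\T$}\label{tab}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$p$ & $\Des$ & $\BDes$ & $\MAJ$ & $\BAST$ & $\Phi(p)$\\ \hline
31254 & $\{1,4\}$ & $\{2,4\}$ & 5 & 6 & 35142\\
31524 & $\{1,3\}$ & $\{2,3\}$ & 4 & 5 & 35412\\
31542 & $\{1,3,4\}$ & $\{1,3,4\}$ & 8 & 8 & 31542\\
35124 & $\{2\}$ & $\{2\}$ & 2 & 2 & 35124\\
35142 & $\{2,4\}$ & $\{1,4\}$ & 6 & 5 & 31254\\
35412 & $\{2,3\}$ & $\{1,3\}$ & 5 & 4 & 31524\\ \hline
\end{tabular}
\end{table}

\begin{remark}
Theorem~\ref{thm:main} says that the toric shift does not change the distribution of the descent set on any fibre of $\T$. For related results on rotations of inverse descent classes, see Bloom, Elizalde and Roichman \cite{BER}.
\end{remark}

\section{A bijective proof of Theorem~\ref{thm:vector}}\label{sec:Psi}

We recall the Fran\c{c}on--Viennot encoding with two choices of boundary. Fix $\varepsilon\in\{0,\infty\}$ and consider the word $\infty\,p_1\cdots p_n\,\varepsilon$. For $0\le b\le n$, a \emph{$b$-slot} is a maximal factor of this word all of whose letters exceed $b$. Let $h_b$ be the number of $b$-slots. For $b\in[n]$, define three numbers:
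\begin{itemize}
\item $\lambda_b$ is the number of $(b-1)$-slots to the left of the one containing $b$;
\item $d_b$ is $1$ if the left neighbour of $b$ exceeds $b$, and $0$ otherwise;
\item $a_b$ is $1$ if the right neighbour of $b$ exceeds $b$, and $0$ otherwise.
\end{itemize}
The sequences $d$ and $\lambda$ do not depend on $\varepsilon$, and
\begin{equation}\label{eq:height}
h_b=1+\sum_{c\le b}(d_c+a_c-1).
\end{equation}

To recover $p$, start with one blank $\diamond$. For $b=1,\dots,n$, replace the $(\lambda_b+1)$-th blank by $\diamond^{d_b}\,b\,\diamond^{a_b}$. The blanks present after step $b$ correspond to the $b$-slots. A triple $(d,\lambda,a)$ comes from a permutation exactly when all steps can be carried out and the result has the form $\diamond\,p$ (for $\varepsilon=0$) or $\diamond\,p\,\diamond$ (for $\varepsilon=\infty$). The initial blank survives step $b$ if and only if $\lambda_b+d_b\ge1$. A final blank survives it if and only if $\lambda_b\le h_{b-1}-2+a_b$. With $h$ given by \eqref{eq:height}, the conditions on the triple are therefore
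\begin{align}
\varepsilon=0:&\quad 1-d_b\le\lambda_b\le h_{b-1}-1\ \text{ for all }b,\qquad h_n=1;\label{eq:zero}\\
\varepsilon=\infty:&\quad 1-d_b\le\lambda_b\le h_{b-1}-2+a_b\ \text{ for all }b,\qquad h_n=2.\label{eq:inf}
\end{align}

\begin{Def}
A \emph{code} is a triple $(d,\lambda,e)\in\{0,1\}^n\times\mathbb{Z}^n\times\{0,1\}^{n-1}$ such that the numbers $H_b=\sum_{c<b}(d_c+e_c-1)$ satisfy $H_n=1-d_n$, and $1-d_b\le\lambda_b\le H_b$ for all $b\in[n]$.
\end{Def}

\begin{lemma}\label{lem:codes}
The following maps are bijections from $\SS_n$ to the set of codes.
\begin{enumerate}
\item[(i)] $\Gamma_0(p)=(d,\lambda,(a_1,\dots,a_{n-1}))$, computed with $\varepsilon=0$. For this map, $(2\ul{13})_b(p)=H_b-\lambda_b$.
\item[(ii)] $\Gamma_\infty(p)=(d,\lambda,(a_2,\dots,a_n))$, computed with $\varepsilon=\infty$. For this map, $(2\ul{31})_b(p)=H_b-\lambda_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
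(i) Here $h_{b-1}-1=H_b$ and $h_n=H_n+d_n+a_n$. The inequalities for $b=n$ give $H_n+d_n\ge1$. So $h_n=1$ is equivalent to $a_n=0$ together with $H_n=1-d_n$, and \eqref{eq:zero} becomes the definition of a code. The ascents that lie to the right of $b$ and cross the level $b$ are the entrances to the $(b-1)$-slots on the right of the one containing $b$. There are $h_{b-1}-1-\lambda_b$ of them.

(ii) The inequalities for $b=1$ force $a_1=1$. Then $h_{b-1}-2+a_b=H_b$ and $h_n=H_n+d_n+1$, so \eqref{eq:inf} also becomes the definition of a code. The descents that lie to the right of $b$ and cross the level $b$ are the exits from the $b$-slots on the right of $b$, the last slot excepted. There are $h_b-(\lambda_b+d_b)-1=H_b-\lambda_b$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Let $\Psi=\Gamma_0^{-1}\circ\Gamma_\infty$. By Lemma~\ref{lem:codes}, this bijection carries $(2\ul{31})_b$ to $(2\ul{13})_b$ and preserves $(d,\lambda)$. It remains to read the other statistics from $(d,\lambda)$.

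First, $\Db(p)=\{b:d_b=1\}$. Next, after step $x$ of the reconstruction there are $\lambda_x+d_x$ blanks to the left of the letter $x$. This number stays the same as long as later letters are placed to the right of $x$. So for $x<y$ we have $(x,y)\in\Anc(p)$ if and only if $\lambda_b\ge\lambda_x+d_x$ for all $x<b\le y$. Thus $(d,\lambda)$ determines $\T(p)$, and in particular $p_1$. Finally, counting entrances to and exits from the slots on the left of $b$ gives
\[
(\ul{13}2)_b(p)=\lambda_b+d_b-1,\qquad(\ul{31}2)_b(p)=\lambda_b-\chi(p_1<b).\qedhere
\]
\end{proof}

By \eqref{eq:avoid}, $\Psi$ restricts to $\SS_n(1\ul{32})$. There it gives \eqref{eq:CF2} and its coordinatewise form \cite[Theorem 5.1]{CF}.

\section{Optimality of the binary search tree}\label{sec:optimal}

The cover relations of the \emph{weak order} on $\SS_n$ are $p\lessdot p'$, where $p=u\,ac\,v$ and $p'=u\,ca\,v$ for letters $a<c$ and words $u,v$. The set $\Anc(p)$ can only shrink along a cover. So $\T$ is itself order-preserving, when trees are ordered by reverse inclusion of these sets.

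Give the cover above the weight
\[
\kappa(p,p')=\#\{b\text{ in }u: a<b<c\}.
\]
By (T1), $\T(p')=\T(p)$ if and only if $a$ is not an ancestor of $c$ in $\T(p)$. By (T2), this happens if and only if $\kappa(p,p')>0$. The linear extensions of a tree are connected by exchanges of adjacent letters. Hence the fibres of $\T$ are the connected components of the graph of covers with positive weight.

\begin{proposition}\label{prop:ideal}
For every lower order ideal $I$ of the weak order,
\[
\sum_{p\in I}\bigl(\BAST(p)-\MAJ(p)\bigr)=\sum_{\substack{p\lessdot p'\\ p\in I,\ p'\notin I}}\kappa(p,p')\ \ge\ 0 .
\]
The sum vanishes if and only if $I$ is a union of fibres of $\T$.
\end{proposition}

\begin{proof}
The covers going up from $p$ have total weight $2\ul{13}(p)$, and those going down from $p$ have total weight $2\ul{31}(p)$. By \eqref{eq:diff}, $\BAST(p)-\MAJ(p)$ is the first total minus the second. When we sum over $I$, the covers with both ends in $I$ cancel. Every other cover that meets $I$ has its lower end in $I$. This proves the formula. The sum vanishes exactly when no cover of positive weight joins $I$ to its complement.
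\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Theorems~\ref{thm:main} and~\ref{thm:vector} show that (a) implies (b) and (d). Lemma~\ref{lem:BDes} shows that (b) implies (c). Clearly (c) implies (e), and (d) implies (e) by \eqref{eq:diff}.

Assume (e), and suppose that $\T(p)=\T(p')$. The set $I=\{u:f(u)\le f(p)\}$ is a lower order ideal and a union of fibres of $f$. By (e) and Proposition~\ref{prop:ideal}, it is a union of fibres of $\T$. So $p'\in I$, that is, $f(p')\le f(p)$. By symmetry $f(p)=f(p')$, which is (a).
\end{proof}

\begin{remark}\label{rmk:Db}
The statistic $\Db$ is not covered by Theorem~\ref{thm:optimal}, but it cannot be kept in Theorem~\ref{thm:main} either, even if the tree is given up. Among the $p\in\SS_5$ with $\Db(p)=\{1,2,3\}$, six have $\MAJ=4$, namely
\[
21435,\ 21534,\ 31425,\ 31524,\ 32415,\ 32514.
\]
Only five have $\BAST=4$, namely $24351$, $25341$, $31452$, $34251$ and $35241$.
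\end{remark}

\section{Other pattern-avoiding classes}\label{sec:patterns}

Taking complements reflects $\T$, and it replaces $\Des$ and $\BDes$ by their complements in $[n-1]$. So in proving Theorem~\ref{thm:patterns} we may assume that $\tau$ begins with an ascent.

\subsection{The six patterns}
For $\tau=1\ul{32}$, the claim follows from \eqref{eq:avoid} and Theorem~\ref{thm:main}. Since $\SS_n(\ul{13}2)=\SS_n(132)$, it remains to prove the following.

\begin{proposition}\label{prop:132}
We have $(\T,\Des)\sim(\T,\BDes)$ on $\SS_n(132)$.
\end{proposition}

\begin{proof}
Fix $n\ge m_1>\cdots>m_r=1$, and put $m_0=n+1$ and $N_i=n+1-m_i$. Let $\mathcal A$ be the set of $p\in\SS_n(132)$ with $\Lrmin(p)=\{m_1,\dots,m_r\}$. In such a $p$, the letters strictly between $m_i$ and $m_{i-1}$ follow $m_i$ in increasing order. So $\T$ is constant on $\mathcal A$.

By \eqref{eq:avoid}, the increasing runs of $p\in\mathcal A$ begin with $m_1,\dots,m_r$. Hence $\Des(p)$ belongs to the family
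\[
\mathcal D=\bigl\{\{s_1<\cdots<s_{r-1}\}:1\le s_i\le N_i\text{ for all }i\bigr\}.
\]
The map $\Des:\mathcal A\to\mathcal D$ is a bijection, as in Simion and Schmidt \cite{SiS}. Indeed, with $s_0=0$, we must put $m_i$ in position $s_{i-1}+1$. We must then fill each other position, from left to right, with the least unused letter above the current minimum. The bounds $s_i\le N_i$ make this possible, and the result avoids $132$.

It now suffices to show that $\BDes$ maps $\mathcal A$ injectively into $\mathcal D$. As $p$ avoids $132$, we can write $p=A\,B\,\ell$, where the letters of $A$ exceed $\ell$ and those of $B$ are less than $\ell$. Here $A$ is the longest proper prefix of $p$ whose letters exceed all later letters. So $|A|=s_j$, where $j$ is the largest index in $\{0,\dots,r-1\}$ with $s_j=N_j$. In the order \eqref{eq:order} we have $A<0<B$, and therefore
\[
\BDes(p)=\{s_i+1:0\le i\le r-1,\ i\ne j\}.
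\]
Write this set as $\{s'_1<\cdots<s'_{r-1}\}$. For $i\le j$ we have $s'_i=s_{i-1}+1\le N_{i-1}+1\le N_i$. For $i>j$ we have $s'_i=s_i+1\le N_i$. So $\BDes(p)\in\mathcal D$. Moreover, with $s'_r=\infty$, the index $j$ is the least $i\ge0$ such that $s'_{i+1}-1>N_i$. Thus $\BDes(p)$ determines $j$, then $\Des(p)$, and so $p$.
\end{proof}

\subsection{Excluding the other patterns}
Since $\MAJ\sim\BAST$ on $\SS_n$, the two statistics are equidistributed on $\SS_n(\tau)$ if and only if they are equidistributed on the permutations that contain $\tau$.

We begin with classical patterns. For $\pi\in\SS_k$, let $\Cov(\pi)$ be the set of $p\in\SS_{k+1}$ that contain $\pi$. Deleting a letter is always followed by standardization. We use the following fact.
\begin{enumerate}
\item[(D)] For $i<j$, deleting $p_i$ and deleting $p_j$ give the same permutation if and only if $p_i\cdots p_j$ is a monotone sequence of consecutive integers.
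\end{enumerate}
To see this, say $p_i<p_j$. The order isomorphism between the two remaining sets of letters lowers the letters in $(p_i,p_j]$ by one and fixes the others. The two deletions agree exactly when it sends $p_{t+1}$ to $p_t$ for $i\le t<j$.

Let $\alpha(\pi)$ and $\beta(\pi)$ be the lengths of the longest increasing and the longest decreasing prefix of $\pi$.

\begin{lemma}\label{lem:cov}
Let $\pi\in\SS_k$ have $m$ descents and major index $M$. Then $\Cov(\pi)$ has $k+1-\alpha(\pi)$ elements with $\MAJ=M+m$, and $k+1-\beta(\pi)$ elements with $\MAJ=M+m+1$.
\end{lemma}

\begin{proof}
Inserting a fixed new value into the $k+1$ gaps of $\pi$ raises $\MAJ$ by each of $0,1,\dots,k$ once; this is the one-letter case of Stanley's shuffling theorem \cite{St}. There are $k+1$ choices for the relative size of the new value. By (D), the positions of $p\in\Cov(\pi)$ whose deletion gives $\pi$ form an interval. So we count each $p$ exactly once if we subtract the pairs $(p,i)$ for which both $i$ and $i+1$ are such positions. These pairs arise by replacing $\pi_i$ with two consecutive values, in increasing or in decreasing order. Let $f_i$ be the number of descents of $\pi$ in positions $\ge i$. We obtain
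\[
\sum_{p\in\Cov(\pi)}q^{\MAJ(p)-M}=(k+1)[k+1]_q-\sum_{i=1}^k\bigl(q^{f_i}+q^{f_i+i}\bigr).
\]
Now $f_i\le m$, with equality if and only if $i\le\alpha(\pi)$. Likewise $f_i+i\ge m+1$, with equality if and only if $i\le\beta(\pi)$.
\end{proof}

\begin{proposition}\label{prop:classical}
Let $k\ge3$, and let $\tau\in\SS_k$ be a classical pattern with $\tau_1<\tau_2$. If $\MAJ\sim\BAST$ on both $\SS_k(\tau)$ and $\SS_{k+1}(\tau)$, then $\tau=132$.
\end{proposition}

\begin{proof}
Let $\tau$ have $m$ descents and $m'=k-1-m\ge1$ ascents. The hypothesis on $\SS_k(\tau)$ gives $\MAJ(\tau)=\BAST(\tau)=:M$. By \eqref{eq:diff}, the last letter of $\tau$ is $\ell=k-m$. So $\pi=\rho(\tau)$ has first letter $m+1$. By Lemma~\ref{lem:BDes}, it has $m$ descents and major index $M$.

Let $X$ be the set of $p\in\SS_{k+1}$ that give $\tau$ on deleting some letter other than the last. Let $X'$ be the set of those that give $\pi$ on deleting some letter other than the first. By \eqref{eq:order}, deleting the $i$-th letter of $p$, for $i\le k$, corresponds under $\rho$ to deleting the $(i+1)$-th letter of $\rho(p)$. Hence $\rho(X)=X'$, and $\BAST$ on $X$ is distributed as $\MAJ$ on $X'$.

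By (D), the elements of $\Cov(\tau)\setminus X$ are obtained from $\tau$ by appending a last letter $v\in[k+1]\setminus\{\ell,\ell+1\}$. By \eqref{eq:diff}, the resulting value of $\BAST$ is $M+v-\ell-1$ if $v>\ell$, and $M+m+v$ if $v<\ell$. These values are $M+1,\dots,M+k-1$, once each.

Similarly, the elements of $\Cov(\pi)\setminus X'$ are obtained from $\pi$ by prepending a first letter $v\in[k+1]\setminus\{m+1,m+2\}$. Of these, $m$ have $\MAJ=M+m$ and $m'$ have $\MAJ=M+m+1$.

By hypothesis, $\MAJ\sim\BAST$ on $\Cov(\tau)$. Compare the frequencies of the values $M+m$ and $M+m+1$, applying Lemma~\ref{lem:cov} to $\tau$ and to $\pi$. We get
\[
\alpha(\tau)=\alpha(\pi)+m-\chi(m\ge1),\qquad \beta(\tau)=\beta(\pi)+m'-1 .
\]
Since $\beta(\tau)=1$, the second equation forces $m'=1$ and $\beta(\pi)=1$. Then $\alpha(\pi)\ge2$ and $m=k-2\ge1$, so the first equation gives $\alpha(\tau)\ge m+1$. But $\tau$ has only one ascent, so $\alpha(\tau)=2$. Hence $m=1$, $k=3$ and $\ell=2$, that is, $\tau=132$.
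\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Only the other vincular patterns of length three that begin with an ascent remain to be excluded. Those with underlying permutation $231$ fail for $n=3$, since $\MAJ(231)=2$ and $\BAST(231)=1$. The last four fail for $n=4$. The permutations that contain them are listed below, with
\[Z=\{1234,1243,1342,2134,2341,3124,4123\}.\]
\[
\begin{array}{c|l|c}
\tau&\text{elements of $\SS_4$ containing }\tau&\sum(\MAJ-\BAST)\\ \hline
\ul{123}&Z&1\\
\ul{12}3&Z\cup\{1324,2314\}&-1\\
1\ul{23}&Z\cup\{1324,1423\}&0\\
\ul{132}&\{1243,1324,1423,1432,2143,2431,3142,4132\}&-1
\end{array}
\]
Three of the sums are nonzero. In the row of $1\ul{23}$, the permutations $2134$, $3124$ and $4123$ have $\MAJ=1$, while only $2341$ and $4123$ have $\BAST=1$.
\end{proof}

\section{Statistics on ordered set and multiset partitions}\label{sec:OP}

We follow the conventions of \cite{CF}. The set $\URG(n,k)$ consists of the words $w\in[k]^n$ that use every letter of $[k]$. Such a word encodes the ordered set partition with blocks $B_j=\{i:w_i=j\}$. Call $j\in[k-1]$ a \emph{block descent} if $\min B_j>\max B_{j+1}$. Let $\bMAJ(w)$ be the sum of the block descents, and let $\bndes(w)$ be the number of $j\in[k-1]$ that are not block descents. Steingr\'{\i}msson's statistic \cite{Ste} and the statistic of Chen and Fu are
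\begin{align*}
\bmajMIL(w)&=\bMAJ(w)+\MIL(w),\qquad\text{where }\MIL(w)=\sum_i(w_i-1),\\
\bmajBAST(w)&=\bmajMIL(w)+\max B_1+\bndes(w)-n.
\end{align*}
The \emph{Cartesian tree} $\C(w)$ is the binary tree on the positions $[n]$ whose root is the position of the leftmost largest letter. Its two subtrees are built in the same way from the positions on either side of the root.

\begin{proof}[Proof of Theorem~\ref{thm:URG}]
We use the barred permutations of \cite[Section 7]{CF}. Write out $B_k,\dots,B_1$, each in increasing order, with a bar between consecutive blocks. This gives a permutation $p$ with bars at all its descents and at some of its ascents. Number the ascents of $p$ from left to right, and let $J=\{j_1<j_2<\cdots\}$ be the set of numbers of the barred ones. Then $w\mapsto(p,J)$ is a bijection from $\URG(n,k)$ onto the pairs with $p\in\SS_n$, $J\subseteq[n-1-\des(p)]$ and $|J|=k-1-\des(p)$. Directly from the definitions,
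\[
\C(w)=\T(p),\qquad\bndes(w)=\des(p),\qquad\max B_1=p_n .
\]

The statistic $\MIL(w)$ is the sum, over all bars, of the number of letters to the left of the bar. The bars at descents contribute $\MAJ(p)$. Suppose that the $t$-th barred ascent carries the $g$-th bar. It has $j_t-t$ unbarred gaps to its left, so it contributes $g+j_t-t$ to $\MIL(w)$. It also marks the block descent $k-g$, and all block descents arise in this way. With \eqref{eq:diff}, we conclude that
\begin{align*}
\bmajMIL(w)&=\MAJ(p)+\sum_t(k+j_t-t),\\
\bmajBAST(w)&=\BAST(p)+\sum_t(k+j_t-t).
\end{align*}
So $(p,J)\mapsto(\Phi(p),J)$ is a bijection of $\URG(n,k)$ that preserves $\C$ and $\bndes$ and carries $\bmajBAST$ to $\bmajMIL$.

This bijection restricts to every subset defined by a condition on $\C(w)$. The tree determines the set $\Asc(w)=\{i:w_i<w_{i+1}\}$, which equals $\Id(p)$. It also determines the positions of the strict left-to-right maxima of $w$, which form $\Lrmin(p)$. The restricted growth functions are the words with $k$ such maxima. An ordered multiset partition of weight $(\beta_1,\beta_2,\dots)$ is encoded, as in \cite[Section 7.2]{CF}, by listing in increasing order the indices of the blocks containing $1$, then those of the blocks containing $2$, and so on. Its statistics are those of this word. The words that arise are those for which $\Asc(w)$ contains every $i\in[n-1]$ that is not a partial sum $\beta_1+\cdots+\beta_s$. Both conditions depend only on $\C(w)$.
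\end{proof}

\section{Final remarks}\label{sec:final}

Theorems~\ref{thm:main} and~\ref{thm:vector} cannot be proved by one and the same bijection. On the fibre $\{3214,3241,3421\}$ of $\T$, the pair $(\MAJ,2\ul{31})$ takes the values $(3,0)$, $(4,2)$, $(5,1)$. The pair $(\BAST,2\ul{13})$ takes the values $(5,2)$, $(3,1)$, $(4,0)$.

Theorem~\ref{thm:patterns} does not cover vincular patterns of length four or more, and we have not classified them. A first case to decide is $\ul{14}32$. The sixteen elements of $\SS_5$ that contain it form a union of fibres of $(\T,\des)$, so $\MAJ\sim\BAST$ on $\SS_5(\ul{14}32)$. We do not know whether this holds for all $n$.

Finally, \cite[Theorem 1.9]{CF} expresses the $t=0$ case of the valley side of the Delta Conjecture in two ways, by $\bmajMIL$ and by $\bmajBAST$ on ordered multiset partitions. Theorem~\ref{thm:URG} shows that the two expressions agree tree by tree. A proof of the full valley version has recently been given in \cite{BGLQZ}. Our results say nothing about $t\neq0$, and it would be interesting to find a statistic on labelled Dyck paths that extends $\bmajBAST$.

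\end{document}
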